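# Limiting temperature in hadron cascades. Kinetic theory versus statistical model analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

The failure of local equilibrium seen in transport simulations of heavy ion collisions is derived analytically for a whole class of microscopic models. These are relativistic Boltzmann equations with bounded masses and cross sections, at most two incoming hadrons, and nonzero net particle production and inelasticity at high energy. We prove that every such model has a limiting temperature, although it contains no Hagedorn spectrum. In a box, and in the center of a sufficiently dense expanding fireball, the energy per hadron relaxes exponentially below a constant that is independent of the energy density $\varepsilon$. All stationary spectra have inverse slopes below another such constant. Compared with the statistical model, the stationary hadron density is too large by a factor growing at least as $\varepsilon^{1/4}$, and the entropy deficit per hadron grows at least as $\frac14\ln\varepsilon$. An explicit positive bound on the deficit holds at every density and survives the hydrodynamic limit. An arbitrarily weak one-way $2\to3$ channel is enough for these conclusions. The numerical constants are not sharp.

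## I. Introduction

The statistical and hydrodynamic pictures of multiparticle production go back to Fermi [1] and Landau [2]. Both postulate equilibrium. Microscopic transport models such as UrQMD [3] make no such postulate, and have therefore long been used to test it.

Bravina *et al.* [4] compared the central cell of UrQMD collisions with the statistical model (SM) of an ideal hadron gas. They found kinetic equilibrium after about 10 fm/$c$, but too many pions and spectra that were too steep. The discrepancy grew from AGS to SPS energies. They attributed it to string fragmentation and many-body decays, and concluded that the matter does not seem to approach maximum entropy. A later study [5] showed that the cell follows the steady state of the same model in a periodic box. Its entropy deficit is about 4% at AGS and 6–10% at SPS.

In the box the temperature saturates. The limit is $130\pm10$ MeV in UrQMD, checked up to $\varepsilon=5$ GeV/fm$^3$ [6], and $150\pm5$ MeV in the Giessen model [7]. This behavior has been compared with Hagedorn's bootstrap [8] in Refs. [6,7,9]. Bratkovskaya *et al.* [7] pointed out that the missing inverse reactions overpopulate the light hadrons, in contrast to the bootstrap. Sasaki *et al.* [10] ascribed the saturation to one-way conversion of energy into particles, and removed it in their code by improving detailed balance. The physical idea behind the present work is due to these authors. Remedies based on multiparticle fusion [11] and on Hagedorn states [12] have also been developed.

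This evidence is numerical and concerns particular codes over finite ranges of density and time. It does not decide whether the temperature is really bounded or merely grows slowly. Nor does it show which features of a code are responsible, or whether stronger rescattering would restore local equilibrium (LE). We know of no derivation that settles these questions.

The present paper settles them for the nonlinear Boltzmann equation, under three conditions on the collisions. The main bounds assume neither isotropy, nor thermal spectra, nor closeness to equilibrium.

We use the moment method of Povzner and Bobylev [13]. It has been applied to the elastic relativistic gas [14] and to collisional breakage of clusters [15]. In the elastic gas, higher moments are bounded in terms of the conserved energy per particle. Here that quantity is not conserved, and bounding it is the problem. The new steps are a moment inequality expressed through the fixed-target inelasticity, a lower bound on the growth of a fractional moment, and a Lyapunov function that combines them.

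Section II defines the model and the cell. Section III recalls the SM. The bounds are derived and discussed in Sec. IV, and Sec. V contains the conclusions.

## II. Microscopic model and conditions in the cell

### A. The binary cascade

We put $\hbar=c=1$. A hadron has a four-momentum $p=(E,\mathbf p)$ and a label $a$, which includes its species and mass. All masses, including those of broad resonances, obey $0<m\le m_a\le M$. We write

$$df=\sum_a g_a f_a\,\frac{d^3p}{(2\pi)^3},$$

where the sum includes the integration over spectral functions.

Hadrons move freely, decay, and collide in pairs. A reaction conserves four-momentum and may have any positive number of outgoing hadrons. The distribution of final states of a collision is invariant under rotations about the collision axis in the center-of-mass (c.m.) system.

We need only the energy moments of the Boltzmann equation [16], which are assumed finite:

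$$I_k=\int E^k df,\qquad \mathbf J_k=\int \mathbf v E^k df,\qquad \partial_t I_k+\nabla\cdot\mathbf J_k=C_k, \tag{1}$$

$$C_k=\frac12\iint\hat\sigma\,\Omega\,\Delta_k\,df\,df'+\int\Gamma\,\Big\langle\sum_jE_j^k-E^k\Big\rangle\,df . \tag{2}$$

Here $\Gamma$ is the decay rate, brackets denote the average over final states, and

$$\Delta_k=\Big\langle\sum_jE_j^k\Big\rangle-E^k-E'^k,\qquad \Omega=\frac{p\cdot p'}{EE'}=1-\mathbf v\cdot\mathbf v'\le2 .$$

The quantity $\hat\sigma$ is the total cross section multiplied by the invariant relative speed $[1-m_a^2m_b^2/(p\cdot p')^2]^{1/2}$.

Energy conservation gives $C_1=0$. The decay term in Eq. (2) is nonnegative for $0\le k\le1$ and nonpositive for $k\ge1$. For the hadron current $N^\mu=(I_0,\mathbf J_0)$ one has $\partial_\mu N^\mu=C_0$.

### B. Conditions on the collisions

Fix a scale $\Lambda$. A pair is called *hard* if $p\cdot p'\ge\Lambda^2$, and *soft* otherwise. We impose three conditions, with positive constants $\sigma_\pm$, $\sigma_p$ and $K$.

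**(i)** Cross sections are bounded: $\hat\sigma\le\sigma_+$ for all pairs.

**(ii)** Hard collisions produce particles: $\hat\sigma(\nu-2)\ge\sigma_p$, where $\nu$ is the mean number of outgoing hadrons.

**(iii)** Hard collisions share energy: $\hat\sigma\ge\sigma_-$ and $\langle\max_jx_j\rangle\le1-K$. Here $x_j$ is the fraction of the total energy carried by hadron $j$, measured in the rest frame of either incoming hadron.

Thus $K$ is a lower bound on the usual inelasticity. Conditions (ii) and (iii) express what string fragmentation does above its threshold. Soft pairs are restricted only by (i), so they may form resonances and undergo any other binary reactions. The conditions remain true when $\Lambda$ is increased.

### C. The central cell and the box

All densities refer to the rest frame of $N^\mu$, in which $\mathbf J_0=0$, $n=I_0$ and $\varepsilon=I_1$. In this frame

$$\int\Omega\,df'=n\qquad\text{for every }p. \tag{3}$$

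In a head-on collision of identical nuclei, symmetry under $(\mathbf x,\mathbf p)\to(-\mathbf x,-\mathbf p)$ keeps the center of the cell at rest at all times. The flow through this point enters Eq. (1) through the escape rates $\theta_k=\nabla\cdot\mathbf J_k/I_k$. We define

$$\omega=\sup_{0\le j\le k\le2}(\theta_j-\theta_k)\ge0 . \tag{4}$$

This is the rate at which streaming can harden the spectrum. It vanishes in a homogeneous box, and whenever $\theta_k$ increases with $k$. For Bjorken expansion $1/t\le\theta_k\le(1+k)/t$, so that $\omega\le2/t$.

## III. Statistical model of the hadron gas

As in Ref. [4], the reference state is the Boltzmann gas

$$f_a^{\rm SM}=\exp[-(E-\mu_BB_a-\mu_SS_a)/T^{\rm SM}] . \tag{5}$$

It has the same hadron spectrum as the microscopic state, and the same values of $\varepsilon$, baryon density $\rho_B$ and strangeness density $\rho_S$.

The entropy density is $s=-\int(\ln f-1)\,df$. Since $\ln f^{\rm SM}$ is linear in the matched quantities,

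$$s^{\rm SM}-s=\int(w\ln w-w+1)\,df^{\rm SM},\qquad w=f/f^{\rm SM}. \tag{6}$$

For a thermal species at temperature $T$ and arbitrary fugacity, we shall use

$$\frac{\varepsilon_a}{n_a}=3T+m_a\frac{K_1}{K_2}>3T,\qquad \frac{n_a}{\int df_a/E}=2T+m_a\frac{K_0}{K_1}>2T . \tag{7}$$

The Bessel functions $K_i$ have the argument $m_a/T$. For $\varepsilon\to\infty$ at fixed $\rho_B$ and $\rho_S$, the SM becomes ultrarelativistic, with $T^{\rm SM}\propto\varepsilon^{1/4}$ and $P^{\rm SM}/\varepsilon\to1/3$.

## IV. Cascade versus statistical model. Results and discussion

### A. Balance of the hadron number

We start with two local statements, valid at any space-time point. They use only condition (ii) and an upper bound $\sigma_f$ on the contribution $\hat\sigma_{\rm fus}$ of $2\to1$ fusion to $\hat\sigma$. The elastic cross section does not enter.

**Result 1.** *Let $h=n/\int E^{-1}df$ be the harmonic mean energy. Then*

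$$\partial_\mu N^\mu\ge\frac{\sigma_p n^2}{2}\Big(1-\frac{E_h^2}{h^2}\Big),\qquad E_h=\Lambda\sqrt{1+\sigma_f/\sigma_p}. \tag{8}$$

For soft pairs $\hat\sigma(\nu-2)\ge-\sigma_f$. Together with (ii), this gives for every pair

$$(p\cdot p')\,\hat\sigma(\nu-2)\ge\sigma_p\,p\cdot p'-(\sigma_p+\sigma_f)\Lambda^2 .$$

Integration with the measure $df\,df'/(2EE')$ yields Eq. (8), because decays can only add hadrons.

A homogeneous steady state therefore has $h\le E_h$. If its spectra are thermal with a common temperature, Eq. (7) gives

$$T<E_h/2$$

for all densities and fugacities. This remains true however fast the elastic rescattering is.

### B. Entropy deficit at arbitrary density

In this subsection only, we assume that fusion and two-body decays obey detailed balance, so that their total rates cancel in the SM. Let the two-body decay rates $\Gamma_2$ be at most $\Gamma_+$. Define

$$\sigma_0=\max(\sigma_p,\sigma_f),\qquad \mathcal R=\frac{\sigma_p}{2}\iint_{\rm hard}\Omega\,df^{\rm SM}df'^{\,\rm SM}.$$

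The rate $\mathcal R$ is positive at every temperature and is fixed by $\varepsilon$, $\rho_B$ and $\rho_S$.

**Result 2.** *At every space-time point,*

$$s^{\rm SM}-s\ge\frac{n^{\rm SM}\xi^2}{3},\qquad \xi=\min\left\{1,\ \frac{\max(\mathcal R-\partial_\mu N^\mu,\,0)}{n^{\rm SM}(3\sigma_0n^{\rm SM}+\Gamma_+)}\right\}. \tag{9}$$

To see this, consider the functional

$$\mathcal S[f]=\frac12\iint\Omega\,(\sigma_p\mathbf 1_{\rm hard}-\hat\sigma_{\rm fus})\,df\,df'+\int\Gamma_2\,df .$$

It obeys $\mathcal S[f]\le\partial_\mu N^\mu$ and $\mathcal S[f^{\rm SM}]=\mathcal R$. Put $\delta=\int|w-1|\,df^{\rm SM}$. The pair kernel is at most $2\sigma_0$ in modulus, and $n\le n^{\rm SM}+\delta$. Hence

$$\mathcal R-\partial_\mu N^\mu\le[\sigma_0(2n^{\rm SM}+\delta)+\Gamma_+]\,\delta .$$

Considering the cases $\delta\le n^{\rm SM}$ and $\delta>n^{\rm SM}$ separately, we find $\delta\ge\xi n^{\rm SM}$.

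The last step is of the Csiszár–Kullback type [17]. The function $\Phi(y)=(1+y)\ln(1+y)-y$ is convex and increasing for $y\ge0$. It satisfies $w\ln w-w+1\ge\Phi(|w-1|)$, and $\Phi(y)\ge y^2/3$ for $y\le1$. Jensen's inequality in Eq. (6) then gives Eq. (9).

A steady state has $\partial_\mu N^\mu=0$, so its deficit is positive at every density. Now multiply all cross sections and widths by a large common factor, while the local state and its gradients stay bounded. The term $\partial_\mu N^\mu$ drops out of $\xi$, and the rest is unchanged. The deficit therefore survives the hydrodynamic limit.

The rate $\mathcal R$ is exponentially small when the temperature is far below the hard threshold. This is consistent with the near equilibration reported at AGS energy [4].

### C. Energy sharing in hard collisions

Result 1 does not bound the mean energy of a nonthermal state, since many soft hadrons could coexist with a hot component carrying almost all the energy. Excluding this requires conditions (i)–(iii) together.

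In Secs. IV C–IV F we take $\Lambda\ge2M$ and use units with $m=1$, so that all energies are at least 1.

Consider a hard pair with $E\ge E'$, total momentum $Q=p+p'$ and c.m. energy $W$. Let $z_j=E_j/(E+E')$ be the energy fractions in the cell frame. We first show that

$$\langle\max_j z_j\rangle\le1-\frac K2+\frac{3}{2K}\,\frac{EE'}{(E+E')^2}. \tag{10}$$

Let $u=u^0(1,\mathbf V)$ be the four-velocity of the cell in the c.m. system, and mark c.m. momenta by a star. Then

$$z_j=(E_j^*-\mathbf V\cdot\mathbf p_j^*)/W .$$

The same formula, with the c.m. velocity $\mathbf V'$ of hadron $p'$, gives the fixed-target fractions $x_j$. Momentum conservation implies $|\mathbf p_j^*|\le W/2$, so $|z_j-x_j|\le|\mathbf V-\mathbf V'|/2$. Moreover,

$$|\mathbf V-\mathbf V'|^2\le2(1-\mathbf V\cdot\mathbf V')=\frac{2W^2}{p'\cdot Q}\,\frac{E'}{E+E'}\le\frac{6E'}{E+E'} .$$

The last step uses $W^2=p\cdot Q+p'\cdot Q$ and $p\cdot Q\le M^2+p\cdot p'\le2p'\cdot Q$. Since $E\ge E'$, we obtain

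$$|z_j-x_j|\le\sqrt y,\qquad y=\frac{3EE'}{(E+E')^2}.$$

Equation (10) follows from (iii) and $\sqrt y\le K/2+y/(2K)$.

Now let $k\ge2$ be an integer, and put $\Pi_k=(E+E')^k-E^k-E'^k$. Comparison of binomial coefficients gives $EE'(E+E')^{k-2}\le\Pi_k/2$. Also $\sum_jz_j^k\le\max_jz_j$ and $K\le1$. For hard pairs, Eq. (10) therefore yields

$$\Delta_k\le-\frac K2(E^k+E'^k)+\frac2K\Pi_k .$$

For soft pairs, energy conservation gives $\Delta_k\le\Pi_k$.

A soft partner of $p$ has $\Omega\le\Lambda^2/E$. By Eq. (3),

$$\int_{\rm soft}\Omega\,df'\le n\min(1,\Lambda^2/E),\qquad \int_{\rm hard}\Omega\,df'\ge n(1-\Lambda^2/E). \tag{11}$$

Inserting these estimates into Eq. (2), with $\kappa=K\sigma_-/2$, we find

$$C_k\le-\kappa n\,(I_k-\Lambda^2I_{k-1})+\frac{2\sigma_+}{K}\sum_{l=1}^{k-1}\binom kl I_lI_{k-l}. \tag{12}$$

### D. Growth of the low moments

Put $L=2\Lambda^2(1+\sigma_+/\sigma_p)$, and let $\eta$ be the fraction of hadrons with $E\le L$. Conditions (i) and (ii) give

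$$\hat\sigma(\nu-2)\ge\sigma_p-(\sigma_p+\sigma_+)\mathbf 1_{\rm soft}.$$

By Eq. (11), $\iint_{\rm soft}\Omega\,df\,df'\le n^2(\eta+\Lambda^2/L)$. Hence

$$C_0\ge n^2(c_0-b_0\eta),\qquad c_0=\sigma_p/4,\quad b_0=(\sigma_p+\sigma_+)/2 . \tag{13}$$

The hadron number thus grows when $\eta$ is small. We now show that a fractional moment grows when $\eta$ is not small. For $0<\alpha\le1/2$,

$$C_\alpha\ge nI_\alpha\,(c_1\eta-2\sigma_+\alpha)-b_1n^2, \tag{14}$$

where

$$c_1=\frac{\sigma_-K}{16L^2},\qquad b_1=c_1L'+\sigma_+L,\qquad L'=\max\Big(2L\Lambda^2,\frac{6L}{K^2}\Big).$$

The derivation has three steps. Throughout we use the subadditivity of $E^\alpha$, which gives $\Delta_\alpha\ge-\min(E,E')^\alpha$.

*Step 1: no collision lowers the moment by much.* We claim that for all pairs

$$\hat\sigma\Omega\Delta_\alpha\ge-2\sigma_+\alpha(E^\alpha+E'^\alpha)-2\sigma_+\Lambda^2 . \tag{15}$$

Take $E\ge E'$. For a soft pair the claim follows from $\Omega\le\Lambda^2/(EE')$ and $\Delta_\alpha\ge-E'^\alpha$.

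For a hard pair, rotate the final state through an angle $\varphi$ about the c.m. collision axis. The energies in the cell become

$$E_j=\bar E_j+\tilde E_j\cos(\varphi-\varphi_j),\qquad \bar E_j=u^0(E_j^*-V_\parallel p^*_{j\parallel}).$$

Here $0\le\tilde E_j\le\bar E_j$ and $\sum_j\bar E_j=E+E'$. The angular mean of $\ln E_j$ is

$$\ln\frac{\bar E_j+(\bar E_j^2-\tilde E_j^2)^{1/2}}{2}\ge\ln\frac{\bar E_j}2 .$$

By Jensen's inequality, the angular mean of $E_j^\alpha$ is at least $(\bar E_j/2)^\alpha$.

Next we bound $\bar E_j$ from above. Put $\zeta=M^2/W^2$. Since $W^2\ge2\Lambda^2$, we have $\zeta\le1/8$. The inequality $(Q-p_j)^2\ge0$ gives $E_j^*\le W(1+\zeta)/2$.

The incoming c.m. momentum obeys $p^*\ge W\sqrt{1-4\zeta}/2$. One of the incoming hadrons moves against $V_\parallel$, so $E\ge u^0(1+|V_\parallel|)\,p^*$. It follows that

$$\bar E_j\le E\,\frac{1+\zeta}{\sqrt{1-4\zeta}}\le E+d,\qquad d=5\zeta E .$$

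The second inequality reduces, on squaring, to $4-16\zeta-100\zeta^2\ge0$, which holds for $\zeta\le1/8$.

If $d<E'$, the list $(\bar E_j)$ is majorized by $(E+d,E'-d,0,\dots)$. Concavity and subadditivity then give

$$\sum_j\bar E_j^\alpha\ge(E+d)^\alpha+(E'-d)^\alpha\ge E^\alpha+E'^\alpha-d^\alpha .$$

If $d\ge E'$, the final bound still holds, because $\sum_j\bar E_j^\alpha\ge E^\alpha$. Using $1-2^{-\alpha}\le\alpha$, we arrive at

$$\Delta_\alpha\ge-\alpha(E^\alpha+E'^\alpha)-d^\alpha .$$

Finally, $W^2\ge2\Omega EE'$ implies $\Omega d^\alpha\le\Omega(1+d)\le2+5M^2/2\le2\Lambda^2$. This proves Eq. (15).

*Step 2: an energetic hadron that hits a slow one raises the moment.* We claim that for $E'\le L$ and any $E$,

$$\hat\sigma\Omega\Delta_\alpha\ge c_1E^\alpha-c_1L'-2\sigma_+L . \tag{16}$$

For $E\le L'$ this follows from $\Delta_\alpha\ge-L$.

For $E>L'$, note that $\Omega\ge1-|\mathbf v'|\ge1/(2E'^2)$. Then $p\cdot p'\ge E/(2L)\ge\Lambda^2$, so the pair is hard, and $\hat\sigma\Omega\ge\sigma_-/(2L^2)$. Equation (10) gives $\langle\max_j z_j\rangle\le1-K/4$. In addition,

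$$\sum_jz_j^\alpha\ge(\max_jz_j)^{-1/2}\ge1+\tfrac12(1-\max_jz_j).$$

Therefore $\Delta_\alpha\ge KE^\alpha/8-L$, which proves Eq. (16).

*Step 3: integration.* For all pairs we now have

$$\hat\sigma\Omega\Delta_\alpha\ge c_1\big(E^\alpha\mathbf 1_{E'\le L}+E'^\alpha\mathbf 1_{E\le L}\big)-2\sigma_+\alpha(E^\alpha+E'^\alpha)-2b_1 .$$

This follows from Eq. (15) when both energies exceed $L$, from Eq. (16) when exactly one does, and from $\Delta_\alpha\ge-L$ when neither does. Integration gives Eq. (14), since the decay term is nonnegative.

### E. Relaxation in the central cell

We can now derive the main result. Let $Y=I_2/I_1$ be the energy-weighted mean energy. By the Cauchy–Schwarz inequality, $\varepsilon/n\le Y$.

**Result 3.** *There are positive constants $E_{\rm lim}$, $A$ and $\sigma_*$, depending only on $m$, $M$, $\Lambda$, $\sigma_\pm$, $\sigma_p$ and $K$, with the following property. If $\mathbf J_0=0$ and $\omega\le\sigma_*n/2$ at the center of the cell between $t_0$ and $t$, then*

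$$\frac{\varepsilon(t)}{n(t)}\le Y(t)\le E_{\rm lim}+A\,Y(t_0)\exp\Big(-\sigma_*\int_{t_0}^tn\,dt'\Big). \tag{17}$$

The constants do not depend on the energy density, the conserved charges, the decay widths or the initial state. The condition on $\omega$ always holds in a box. For Bjorken flow it holds when $nt\ge4/\sigma_*$.

Write $e_k=I_k/n$, and choose

$$\lambda=\frac{c_1}{b_0},\qquad \alpha=\min\Big(\frac12,\frac{\lambda c_0}{4\sigma_+}\Big),\qquad D=1+\lambda-\alpha,\qquad\beta=\frac\lambda D\in(0,1).$$

With this choice the unknown fraction $\eta$ cancels between Eqs. (13) and (14):

$$\frac{C_\alpha}{I_\alpha}+\lambda\frac{C_0}{I_0}\ge n\Big(\frac{\lambda c_0}2-\frac{b_1}{e_\alpha}\Big). \tag{18}$$

This suggests a second energy scale,

$$U=\Big(\frac{I_1^{1+\lambda}}{I_\alpha I_0^\lambda}\Big)^{1/D}=\Big(\frac{e_1^{1+\lambda}}{e_\alpha}\Big)^{1/D}.$$

Put $r=Y/e_1\ge1$. Hölder's inequality gives $e_1^\alpha r^{\alpha-1}\le e_\alpha\le e_1^\alpha$, and hence

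$$e_1\le U\le e_1r^{1-\beta}\le Y .$$

Since $e_\alpha\ge1$, we also have

$$\frac U{e_\alpha}\le\frac U{e_\alpha^\beta}\le e_1^{1-\alpha\beta}\,r^{1-\beta+\beta(1-\alpha)}=Y^{1-\alpha\beta}. \tag{19}$$

Now differentiate, using $d\ln I_k/dt=C_k/I_k-\theta_k$. Streaming contributes

$$\frac{(\theta_\alpha-\theta_1)+\lambda(\theta_0-\theta_1)}D\le2\omega$$

to $d\ln U/dt$, because $D\ge(1+\lambda)/2$. Equations (18) and (19) then give

$$\dot U\le n\big(-c_2U+2b_1Y^{1-\alpha\beta}\big)+2\omega U,\qquad c_2=\frac{\lambda c_0}{2D}. \tag{20}$$

Equation (12) with $k=2$, together with $1\le e_1\le U$, gives

$$\dot Y\le n(-\kappa Y+b_2U)+\omega Y,\qquad b_2=\kappa\Lambda^2+\frac{4\sigma_+}K . \tag{21}$$

The feedback of $Y$ on $U$ is sublinear, and this closes the estimate. Set

$$Z=Y+qU,\qquad q=\frac{2b_2}{c_2},\qquad\sigma_*=\frac{\min(\kappa,c_2)}4,\qquad b_3=\max_{y>0}\Big(2qb_1y^{1-\alpha\beta}-\frac{\kappa y}2\Big)<\infty .$$

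Adding Eq. (21) to $q$ times Eq. (20), we obtain

$$\dot Z\le n(b_3-2\sigma_*Z)+2\omega Z\le n(b_3-\sigma_*Z).$$

Since $Y\le Z\le(1+q)Y$, integration yields Eq. (17), with $E_{\rm lim}=b_3/\sigma_*$ and $A=1+q$.

The requirement $\sigma_p>0$ cannot be dropped. An elastic hard-sphere gas satisfies (i) and (iii), yet has equilibria at every temperature. Any positive $\sigma_p$, however small, makes $E_{\rm lim}$ finite. A single extra pion emitted with small fixed probability in hard collisions is sufficient.

### F. Energy spectra and limiting temperature

**Result 4.** *Put $T_*=4\Lambda^2+8\sigma_+E_{\rm lim}/(K\kappa)$. Every homogeneous solution with $\mathbf J_0=0$ obeys*

$$\limsup_{t\to\infty}I_k\le\varepsilon\,k!\,T_*^{k-1},\qquad k=1,2,\dots \tag{22}$$

*Every homogeneous steady state obeys, in its rest frame, $Y\le E_{\rm lim}$ and*

$$\int(e^{E/T}-1)\,df\le\frac{\varepsilon}{T-T_*}\qquad\text{for all }T>T_* . \tag{23}$$

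In the box $\varepsilon$ is constant. By Eq. (17), $n\ge\varepsilon/Y$ stays away from zero. Hence $\tau=\int n\,dt$ diverges, and $\limsup e_1\le\limsup Y\le E_{\rm lim}$.

For $y_k=I_k/\varepsilon$, Eq. (12) reads

$$\frac{dy_k}{d\tau}\le-\kappa(y_k-\Lambda^2y_{k-1})+\frac{2\sigma_+e_1}K\sum_{l=1}^{k-1}\binom kl y_ly_{k-l}.$$

By induction on $k$, the upper limits $\bar y_k$ are finite, with $\bar y_1=1$. The sum is at least $y_{k-1}$, so

$$\frac{\bar y_k}{k!}\le\frac{T_*}4\sum_{l=1}^{k-1}\frac{\bar y_l}{l!}\,\frac{\bar y_{k-l}}{(k-l)!}.$$

Up to the factor $T_*/4$, this is the recursion of the Catalan numbers, which are bounded by powers of 4. Thus $\bar y_k/k!\le T_*^{k-1}$, which is Eq. (22). For a steady state, summing the exponential series gives Eq. (23).

It follows that no species can have a stationary exponential tail with inverse slope above $T_*$, at any energy density. Different species need not share one slope, in agreement with the unequal pion and nucleon temperatures of Refs. [4,5]. Equation (22) does not assume that a steady state exists or is unique.

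### G. Hadron yields and equation of state

We restore ordinary units and put $X=3T^{\rm SM}/E_{\rm lim}$.

**Result 5.** *Every homogeneous steady state satisfies*

$$\frac{\varepsilon}{E_{\rm lim}}\le n\le\frac\varepsilon m,\qquad \frac n{n^{\rm SM}}>X,\qquad \frac P\varepsilon\le\frac13\Big(1-\frac{m^2}{E_{\rm lim}^2}\Big), \tag{24}$$

*where $P$ is the mean diagonal pressure. If $X\ge1$, then also*

$$\frac{s^{\rm SM}-s}{n}\ge\ln X-1+\frac1X . \tag{25}$$

The first relation follows from Result 4. The second follows from $n^{\rm SM}<\varepsilon/(3T^{\rm SM})$, see Eq. (7). The third follows from

$$\varepsilon-3P=\int\frac{m_a^2}E\,df\ge\frac{m^2n^2}\varepsilon .$$

Jensen's inequality in Eq. (6) gives $s^{\rm SM}-s\ge n\ln(n/n^{\rm SM})-n+n^{\rm SM}$. This implies Eq. (25), since its right-hand side increases for $X\ge1$. In the expanding cell the same relations hold with $E_{\rm lim}$ replaced by the right-hand side of Eq. (17).

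At fixed $\rho_B$ and $\rho_S$, the quantity $X$ grows as $\varepsilon^{1/4}$. The disagreement with the SM therefore increases without bound with the energy density, although the collision rate increases too. The equation of state also stays softer than the ultrarelativistic SM limit.

### H. Formation time

Suppose that hadrons produced in collisions may remain inert, neither colliding nor decaying, for a proper time of at most $\tau_f$. Let $f$ now describe the interacting hadrons.

In a homogeneous steady state the inert population is stationary and its hadrons keep their momenta. Thus $f$ still obeys $C_k=0$, with the collision term (2). Only these equations were used for steady states, so the bound $Y\le E_{\rm lim}$ and Eq. (23) hold for $f$ with unchanged constants. This fits the observation that the slopes do not depend on $\tau_f$ [7].

A produced hadron stays inert for a time of at most $\tau_fE_j/m$ in the box frame. The inert energy density is therefore at most

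$$\frac{\sigma_+\tau_f}m\iint(E+E')^2df\,df'\le\frac{4\sigma_+\tau_f}m\,nI_2 .$$

Since $I_2\le E_{\rm lim}^2n$, the total energy density obeys

$$\varepsilon_{\rm tot}\le E_{\rm lim}\,n+\frac{4\sigma_+\tau_f}{m}E_{\rm lim}^2\,n^2 . \tag{26}$$

The density of interacting hadrons thus grows at least as $\sqrt{\varepsilon_{\rm tot}}$.

In a Hagedorn gas at zero chemical potentials, by contrast, the hadrons lighter than $M$ have density at most $gT_H^3/\pi^2$. Here $g$ is their total degeneracy and $T_H$ is the Hagedorn temperature. No choice of an exponential spectrum above $M$ can therefore reproduce the dense steady states of charge-neutral cascade matter, even if it reproduces their slopes.

### I. A solvable example

A toy model shows how the saturation sets in. It is not used in the derivations above.

Take pions and one resonance $R$, kept thermal at a common temperature by fast elastic scattering. Include the reversible reactions $\pi\pi\leftrightarrow R$ and $\pi\pi\leftrightarrow\pi R$, and the one-way reaction $\pi\pi\to\pi\pi\pi$. Let their forward rates be $k_fn_\pi^2$, $k_xn_\pi^2$ and $k_pn_\pi^2$, respectively.

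Detailed balance fixes the two reverse rates. In terms of the fugacities $\gamma_\pi$ and $\gamma_R$, stationarity of $n_R$ and of the total number requires

$$(k_f+k_x)\gamma_\pi^2=(k_f+k_x\gamma_\pi)\gamma_R,\qquad(k_f-k_p)\gamma_\pi^2=k_f\gamma_R .$$

The solution is

$$\gamma_\pi=\frac{1+k_p/k_x}{1-k_p/k_f},\qquad\gamma_R=\frac{(1+k_p/k_x)^2}{1-k_p/k_f}. \tag{27}$$

If the one-way channel has the highest threshold, both fugacities tend to 1 as $T\to0$. At high temperature $k_f\to0$, because fusion requires $W\le M$, whereas (ii) keeps $k_p$ away from zero. Hence $k_p(T)=k_f(T)$ has a first positive root $T_{\rm lim}$.

For $0<T<T_{\rm lim}$ both fugacities exceed 1, and so $T<T^{\rm SM}$ at equal energy density. As $T\to T_{\rm lim}$, they diverge with a finite ratio. Then $\varepsilon\to\infty$, while $P/\varepsilon$ tends to a constant between 0 and $1/3$. The pion excess, low temperature and linear equation of state of Ref. [4] thus appear together with only two species.

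## V. Conclusions

The absence of LE and the saturation of the temperature were known from simulations of individual transport codes. We have shown that they follow from the structure of a binary cascade. Under conditions (i)–(iii), the energy per hadron relaxes below a density-independent constant, in a box and in a sufficiently dense central cell. Stationary spectra have a limiting inverse slope, and the hadron excess and entropy deficit grow without bound with the energy density. When resonance formation obeys detailed balance, the deficit is positive at every density, and neither faster elastic scattering nor the hydrodynamic limit removes it.

The constants are far from sharp. Even the simple bound of Result 1 gives only $T<1.4$ GeV for $\Lambda=2$ GeV and $\sigma_f=\sigma_p$, and $E_{\rm lim}$ and $T_*$ are much cruder. We have established that the limit exists as an upper bound, but have not computed the values 130–150 MeV or the ratio $P/\varepsilon=0.12$–$0.15$ found in simulations. No general lower bound on the temperature is claimed.

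The results concern the Boltzmann equation without mean fields or quantum statistical factors. Formation times are covered only in steady states. Cross sections that rise logarithmically must be capped to satisfy (i), and we have not checked the conditions channel by channel for any particular code.

Reactions with three or more incoming hadrons [11] and unbounded mass spectra [12] lie outside the class considered, as does QCD itself. Within the class, a limiting temperature is unavoidable. Its appearance in such a model is therefore not evidence for a Hagedorn spectrum or for a phase transition.
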